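\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\E_\theta}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\un}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bC}{\mathbf C}
\newcommand{\step}[1]{\smallskip\emph{Step #1.}}

\begin{document}

\title{Optimal rates for the graph density of mean field Hawkes processes}
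\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe, until time $t$, a system of $N$ Hawkes processes interacting along a hidden Erd\H os--R\'enyi graph of density $p$. The baseline and the kernel are unknown. Delattre and Fournier estimated $p$ with precision $N^{1/2}m_t^{-1}+N^{-1/2}$, up to a loss, where $m_t$ is the mean number of jumps per individual. They suggested that this rate is essentially optimal. We remove the loss, weaken the assumptions, and prove lower bounds in the Hawkes model itself. In the subcritical case, the optimal rate is
$\min\{1,\,N^{1/2}t^{-1}+N^{-1/2},\,Nt^{-1}+N^{-1}\}$
for all $N$ and $t$. The suggested rate is thus optimal for $t\le N^{3/2}$ and is beaten for $t\gg N^{3/2}$. In the supercritical case, it is optimal until $m_t$ is of order $N^2/\log N$ and is beaten afterwards. The optimal rate is $1/N$ as soon as $m_t\ge N^2$.
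\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Setting}
Let $\mu>0$, $p\in(0,1]$, and let $\varphi:[0,\infty)\to[0,\infty)$ have a finite integral $\Lambda$. Let $(\theta_{ij})_{i,j\le N}$ be i.i.d.\ Bernoulli$(p)$ variables. Given $\theta$, let $Z=(Z^1,\dots,Z^N)$ be the counting process started from $0$, without simultaneous jumps, with intensities
\[
\lambda^i_s=\mu+\frac1N\sum_{j=1}^N\theta_{ij}\int_0^{s-}\varphi(s-u)\,dZ^j_u .
\]
This is the model of Delattre and Fournier \cite{df}, where well-posedness is checked. We observe $Z$ only, we know none of $\mu,p,\varphi$, and we want to estimate $p$.

Put $h=p\varphi$. The mean field intensity is the solution $g$ of $g=\mu+h\star g$, and we set $m_t=\int_0^tg_s\,ds$. These depend on $(p,\varphi)$ only through $h$, so $p$ has to be recovered from finite size effects.

\subsection{Assumptions}
We assume either
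\begin{equation}\tag{$H$}
\Lambda p\in(0,1)\quad\hbox{and}\quad\int_0^\infty s\varphi(s)\,ds<\infty,
\end{equation}
or
\begin{equation}\tag{$A$}
\Lambda p\in(1,\infty).
\end{equation}
Under $(H)$, $g$ increases to $g_\infty=\mu/(1-\Lambda p)$ and $m_t\asymp t$. Under $(A)$, $m_t\asymp e^{\alpha t}$ for $t\geq1$, where $\int_0^\infty e^{-\alpha s}h(s)ds=1$; see Lemma \ref{ren}.

\subsection{Earlier work}
In the subcritical case, \cite[Corollary 4]{df} gives the precision $N^{-1/2}+N^{1/2}t^{-1}+t^{-1/2+2/(q+1)}$ if $\varphi$ has a moment of order $q>3$. In the supercritical case, \cite[Theorem 6]{df} gives $e^{\eta t}(N^{-1/2}+N^{1/2}e^{-\alpha t})$ for every $\eta>0$, if the variation of $\varphi$ grows at most polynomially. Optimality is discussed there on a Gaussian toy model.

Liu \cite{liu} extended these bounds to partial observation. Central limit theorems were obtained by Liu \cite{liu2} and by Liu, Xu and Zhang \cite{lxz}. They show that the subcritical loss is real for the estimator of \cite{df}. For a related system of binary chains, Chevallier, L\"ocherbach and Ost \cite{clo} reached $N^{-1/2}+N^{1/2}t^{-1}+(\log t/t)^{1/2}$, and they left open the proof of a matching lower bound. We know of no earlier lower bound for $p$ beyond simplified models, and of no estimator faster than $N^{-1/2}$.

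We borrow several ideas. The statistics $\cE,\cV,\cU$ below are those of \cite{df}. Chevallier and Ost \cite{co} showed, for binary chains, that the lagged covariance matrix is close to an affine function of the interaction matrix, and used it to detect communities. That the dispersion of covariances reflects the dispersion of connections is known in neuroscience \cite{ddh}. Spectral factorization was applied to Hawkes kernels by Bacry, Dayri and Muzy \cite{bdm}. Detecting a lattice with an empirical characteristic function goes back at least to Kendall \cite{ken}.

\subsection{Main result in the subcritical case}
For $x\in\mathbb R^N$, let $\bar x$ be the mean of its coordinates and $\Pi x=x-\bar x\un$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product of vectors and of matrices. We use the observations on $[0,4t]$, which affects only the constants. First,
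\[
\cE=\frac{\bar Z_{2t}-\bar Z_t}t,\qquad \cV=\frac{|\Pi(Z_{2t}-Z_t)|^2}{t^2}-\frac Nt\cE .
\]
Next, with $L=\sqrt t$ and $\varpi(d\omega)=d\omega/(\pi(1+\omega^2))$ on $\mathbb R$, we put
\begin{gather*}
\cS(\omega)=\frac N{tL}\int_t^{2t}\Big|\int_{s-L}^se^{-\ii\omega u}(d\bar Z_u-\cE\,du)\Big|^2ds,\\
\cK=1-\exp\Big(-\frac12\int\log\Big(\frac18\vee\frac{\cS}{\cE}\Big)d\varpi\Big),\qquad
\hat\mu=(1-\cK)\int_0^te^{-s}d\bar Z_s .
\end{gather*}
Finally, with $I_1=[t,2t]$ and $I_2=[3t,4t]$, we put
\[
\bC_k=\frac1t\iint_{I_k^2}\Big(e^{-(s-u)}\un_{\{u<s\}}-\frac1t\Big)\,\Pi\,dZ_s\,(\Pi\,dZ_u)^T,\qquad \cG=\langle\bC_1,\bC_2\rangle .
\]
Our estimator is
\[
\hat p=\frac{(\cE-\hat\mu)^2}{(\cE-\hat\mu)^2+\cV_+}\quad\hbox{if }t\le N^{3/2},\qquad
\hat p=\frac{(\cE\cK)^2}{(\cE\cK)^2+\cG_+}\quad\hbox{if }t>N^{3/2}.
\]
Here and below, an estimator is set to $0$ when its formula is meaningless.

\begin{thm}\label{sub}
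Assume $(H)$. There is $C$ such that for all $N\ge1$ and $t\ge1$,
\[
\E|\hat p-p|\le C\,r(N,t),\quad\hbox{where}\quad r(N,t)=\min\Big\{1,\ \frac{\sqrt N}t+\frac1{\sqrt N},\ \frac Nt+\frac1N\Big\}.
\]
\end{thm}

The rate is $1$, $\sqrt N/t$, $N^{-1/2}$, $N/t$ and $1/N$ on the five intervals separated by $t=N^{1/2},N,N^{3/2},N^2$. The proof also shows that $\hat\mu$ and $(1-\hat\mu/\cE)/\hat p$ estimate $\mu$ and $\Lambda$ with precision $N^{1/2}t^{-1}+N^{-1/2}$.

\subsection{Main result in the supercritical case}
We put
\[
\cU_s=\frac{|\Pi Z_s|^2-N\bar Z_s}{\bar Z_s^2},\qquad\cP_s=\frac1{1+(\cU_s)_+},\qquad T=t\wedge\min\{n\in\mathbb N:\bar Z_n\ge N^2\}.
\]
With $y=\Pi Z_s/\bar Z_s$, we let $\tilde p_s$ be the projection onto $[0,1]$ of
\[
\cP_s\Big(1+\frac1{2\pi(1-\cP_s)}\,\mathrm{Im}\,\frac{\sum_jy_je^{2\pi\ii N\cP_sy_j}}{\sum_je^{2\pi\ii N\cP_sy_j}}\Big)^{-1}.
\]

\begin{thm}\label{sup}
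Assume $(A)$. There is $C$ such that the following holds.

(i) For all $N\ge1$ and $t\ge1$, $\E|\cP_T-p|\le C(N^{1/2}m_t^{-1}+N^{-1/2})$.

(ii) If $p<1$, then for each $\e>0$ there is $C_\e$ such that for all $N\ge1$ and $t\ge1$,
\[
\Pr\big(|\tilde p_T-p|\ge C_\e N^{-1}e^{CN^2/m_t}\big)\le\e .
\]
\end{thm}

\subsection{Optimality}
The lower bounds hold around each parameter with bounded kernel and $p<1$.

\begin{thm}\label{low}
Assume that $p<1$, that $\varphi$ is bounded, and that $(H)$ or $(A)$ holds. There is $c>0$ with the following property. For $N\ge2$ and $t\ge1$, put $r=r(N,t)$ under $(H)$. Under $(A)$, put
\[
r=1\wedge\Big(\frac{\sqrt N}{m_t}+\frac1{\sqrt N}\Big)\quad\hbox{if }m_t\le\frac{cN^2}{\log N},\qquad r=\frac1N\quad\hbox{otherwise.}
\]
Then there are $p'\in[p/2,p-cr]$ and $\varphi'\in\{\varphi,p\varphi/p'\}$ such that the laws of $(Z_s)_{s\le t}$ under $(\mu,p,\varphi)$ and under $(\mu,p',\varphi')$ are at total variation distance at most $1/2$. Hence every estimator of the density errs by at least $cr/2$, with probability at least $1/4$, under one of these two parameters.
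\end{thm}

The constants in the proofs of Theorems \ref{sub} and \ref{sup} are locally uniform in $(\mu,p)$ and in the scalar multiples of $\varphi$. So $r(N,t)$ is the minimax rate of the subcritical problem, for all $N$ and $t$. In the supercritical case, the rate of \cite{df} is minimax for $m_t\le cN^2/\log N$, it is beaten for $m_t\ge3CN^2/\log N$, and the minimax rate in probability is $1/N$ for $m_t\ge N^2$. We do not determine the exact rate for $cN^2/\log N<m_t\ll N^2$, a time window of length $O(\log\log N)$. We do not treat the case $\Lambda p=1$.

\subsection{Notation and plan}
The constants $c,C$ do not depend on $N,t,\theta$. The three theorems are trivial for bounded $N$ (for Theorem \ref{low}, see Section \ref{lowconc}), so we take $N$ large. We write $\Et$ for the expectation given $\theta$ and $\|\cdot\|_{\op}$ for the Euclidean operator norm. The convolution powers $\varphi^{\star n}$ are also seen as measures, with $\varphi^{\star0}=\delta_0$.

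Section 2 is informal and Section 3 gathers common tools. Sections 4, 5 and 6 prove Theorems \ref{sub}, \ref{sup} and \ref{low}.

\section{Heuristics}

Nothing in this section is used in the proofs.

\subsection{The subcritical case}
Let $\kappa=\int_0^\infty e^{-s}h(s)ds$. The normalized spectral density of $\bar Z$ is close to
\[
S(\omega)=\Big|1-\int_0^\infty e^{-\ii\omega s}h(s)ds\Big|^{-2}.
\]
The loss in \cite{df} comes from estimating the single value $S(0)$. By contrast, $\log(1-\kappa)$ is an average of $-\frac12\log S$, so it can be estimated at rate $t^{-1/2}$. Since the system starts empty, $\int e^{-s}d\bar Z_s\simeq\mu/(1-\kappa)$, which gives $\mu$.

Moreover, $\bC_k$ resembles $g_\infty\kappa(\theta_{ij}-p)/(Np)$ plus a noise of size $t^{-1/2}$ in each entry. Thus $\cG\simeq g_\infty^2\kappa^2(1-p)/p$, with error $N/t+1/N$. This uses the $N^2$ edges, whereas $\cV$ uses only the $N$ degrees.

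\subsection{The supercritical case}
Let $d_i=\sum_j\theta_{ij}$. Then $\bar d\,Z^i/\bar Z$ equals the integer $d_i$ plus a noise with variance of order $1+N^2/m_t$. When this variance is not too large, the lattice remains visible in Fourier space. Its mesh reveals $\bar d=Np+O(1)$.

\subsection{Lower bounds}
We lower the density from $q$ to $q-\delta$, keeping $h$ fixed, by deleting random edges and strengthening the others. If the mean number of edges deleted in row $i$ is exactly $d_i\delta/q$, the likelihood does not change at first order. We cancel further orders by giving signed interpolation weights to the possible numbers of deleted edges.

\section{Preliminaries}

Let $A=(\theta_{ij}/N)$, $B=((\theta_{ij}-p)/N)$, $M^i_s=Z^i_s-\int_0^s\lambda^i_udu$ and $U=Z-\Et Z$. By \cite[Remark 10 and Lemma 11]{df}, the martingales $M^i$ are orthogonal, $[M^i,M^i]=Z^i$, and
\begin{gather}
Z_s=M_s+\mu s\un+A(\varphi\star Z)_s,\qquad U=\sum_{n\ge0}A^n\varphi^{\star n}\star M,\label{form}\\
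\ell(s):=\Et\lambda_s=\mu\sum_{n\ge0}\varphi^{\star n}([0,s])A^n\un.\label{mean}
\end{gather}
Let $d=NA\un$ be the vector of degrees and $b=\Pi d/N=\Pi B\un$. Note that $\Pi A=\Pi B$ and $A\Pi=B\Pi$.

Let $\Omega_N$ be the event that all row and column sums of $A$ lie in $[p(1-N^{-1/3}),\rho]$, where $\rho=p(1+N^{-1/3})$, and that $\|B\|_{\op}\le C_0N^{-1/2}$. For $C_0$ large, Hoeffding's inequality and the usual bound on the norm of a matrix with independent bounded centered entries \cite[Theorem 4.4.5]{ver} give $\Pr(\Omega_N^c)\le Ce^{-cN^{1/3}}$. On $\Omega_N$, we have $|b|\le C$ and, for $n\ge1$,
\[
\|A^n\|_{\op}\le\rho^n,\qquad A^n_{ij}\le C\rho^n/N,\qquad|A^n|\le C\rho^n .
\]

\begin{lem}\label{xi}
We have $\E\big||b|^2-p(1-p)\big|\le CN^{-1/2}$ and $\E\,\Xi\le C$, where
\begin{align*}
\Xi=1&+|\un^TB\un|+N\big||B|^2-p(1-p)\big|+N|\tr(B^TB^2)|\\
&+N\Big(\sum_j\Big(\sum_iB_{ij}^2-\frac{p(1-p)}N\Big)^2\Big)^{1/2}.
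\end{align*}
\end{lem}

\begin{proof}
Except for the trace, these are variance computations for sums of independent variables. In $\tr(B^TB^2)=\sum_{i,j,k}B_{ij}B_{ik}B_{kj}$, the terms with a repeated index contribute at most $3/N$. The others are centered, and each is correlated with a bounded number of them. So their sum has variance $O(N^{-3})$.
\end{proof}

Let $\Gamma=\sum_{n\ge0}h^{\star n}$ and $\Gamma^\pm=\sum_{n\ge0}(1\pm N^{-1/3})^nh^{\star n}$. Then $g_s=\mu\Gamma([0,s])$.

\begin{lem}\label{ren}
Assume $(A)$ and put $t_N=3\alpha^{-1}\log N$.

(i) We have $g_s\asymp e^{\alpha s}$, $\Gamma\star e^{\alpha\cdot/2}(s)\le Ce^{\alpha s}$ and $\Gamma\star g(s)\le C(1+s)g_s$.

(ii) Uniformly in $s\le t_N$ and in nondecreasing $f\ge0$, we have $\Gamma^\pm\star f(s)=(1+o(1))\,\Gamma\star f(s)$ as $N\to\infty$.
\end{lem}

\begin{proof}
The measure $e^{-\alpha s}\Gamma(ds)$ is the renewal measure of the probability density $e^{-\alpha s}h(s)$, which has a finite mean. By Blackwell's theorem, its mass on $[s,s+1]$ is bounded and has a positive limit. This gives (i).

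For (ii), choose $\beta$ with $\int e^{-\beta s}h(s)ds\le1/4$, so that $h^{\star n}([0,s])\le e^{\beta s}4^{-n}$. For $C$ large, the terms $n\ge C\log N$ contribute at most $f(s)/N\le\Gamma\star f(s)/N$. For the other terms, $(1\pm N^{-1/3})^n=1+o(1)$.
\end{proof}

\section{The subcritical case}

We assume $(H)$ and work on $\Omega_N$, with $N$ so large that $\Lambda\rho\le a:=(1+\Lambda p)/2$. We may suppose $t\ge\sqrt N$, since otherwise $r(N,t)=1$. We write $X=O_1(\e)$ if $\E[\un_{\Omega_N}(|X|\wedge1)]\le C\e$. Such estimates of $X-x$ are preserved by maps that are Lipschitz near the deterministic point $x$.

\subsection{The random matrix}
Let $\ell=\ell(\infty)$, $D(s)=\mathrm{diag}\,\ell(s)$ and $D=\mathrm{diag}\,\ell$.

\begin{lem}\label{ell}
(i) We have $\|\ell(s)\|_\infty+|\Pi\ell(s)|\le C$ and
\[
\|\ell(s)-\ell\|_\infty+|\Pi(\ell(s)-\ell)|\le C/(1+s).
\]

(ii) With $c_n=N^{-1}\un^TA^n\un$, we have $|c_n-p^n|\le Cn\rho^n\Xi/N$. Moreover $|\bar\ell-g_\infty|\le C\Xi/N$ and $|\Pi\ell-\Lambda\bar\ell b|\le CN^{-1/2}$.

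(iii) We have $|N^{-1}\un^TA^nD(A^T)^{n'}\un-g_\infty p^{n+n'}|\le C(1+n+n')\rho^{n+n'}\Xi/N$.
\end{lem}

\begin{proof}
Markov's inequality gives $\varphi^{\star n}((s,\infty))\le Cn\Lambda^n/(1+s)$. Also $|\Pi A^n\un|=|\Pi BA^{n-1}\un|\le C\rho^n$ for $n\geq1$. So (i) follows from \eqref{mean}.

Write $(A^T)^n\un=c_n\un+y_n$. Then $y_n\perp\un$, and $|y_n|\le C\rho^n$ as above. We have
\[
c_{n+1}=c_n(p+\un^TB\un/N)+\un^TB^Ty_n/N=pc_n+O(\rho^n\Xi/N).
\]
This gives the bound on $c_n$, hence that on $\bar\ell=\mu\sum_n\Lambda^nc_n$. From $\ell=\mu\un+\Lambda A\ell$ we get $\Pi\ell=\Lambda\bar\ell b+\Lambda\Pi B\Pi\ell$, which completes (ii).

Finally, (iii) follows from (ii) and the identity
\[
\un^TA^nD(A^T)^{n'}\un=Nc_nc_{n'}\bar\ell+\langle c_ny_{n'}+c_{n'}y_n,\Pi\ell\rangle+y_n^TDy_{n'}.\qedhere
\]
\end{proof}

For a bounded function $\chi$, put $a_{nn'}(\chi)=\iint\chi(x-y)\varphi^{\star n}(dx)\varphi^{\star n'}(dy)$.

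\begin{lem}\label{cinf}
Let $a_{nn'}=a_{nn'}(\chi)$ with $\chi(u)=e^{-u}\un_{\{u>0\}}$, and let
\[
\bC_\infty=\sum_{n,n'\geq0}a_{nn'}\Pi A^nD(A^T)^{n'}\Pi .
\]
Then $|\bC_\infty|\le C$ and $\big||\bC_\infty|^2-g_\infty^2\kappa^2(1-p)/p\big|\le C\Xi/N$, where $\kappa=\int_0^\infty e^{-s}h(s)ds$.
\end{lem}

\begin{proof}
We have $a_{0n'}=0$, $a_{10}=\kappa/p$ and $0\le a_{nn'}\le\Lambda^{n+n'}$. Let $D'=D-\bar\ell I$. Then $|D'|=|\Pi\ell|\le C$, and $|A^nD'|\le C\rho^nN^{-1/2}$ for $n\ge1$. Now
\begin{align*}
\Pi A^nD\Pi&=\bar\ell\,\Pi BA^{n-2}B\Pi+\Pi BA^{n-1}D'\Pi&&(n\ge2),\\
\Pi A^nD(A^T)^{n'}\Pi&=\Pi BA^{n-1}D(A^T)^{n'-1}B^T\Pi&&(n,n'\ge1).
\end{align*}
Each factor $B$ has operator norm $O(N^{-1/2})$. So when $n+n'\ge3$ these matrices have Euclidean norm $O(\rho^{n+n'}/N)$. When $n+n'=2$, replacing $D$ by $\bar\ell I$ costs $O(1/N)$. Hence
\[
\bC_\infty=\Pi(a_{10}\bar\ell B+R)\Pi+O(1/N),\qquad R=a_{10}BD'+\bar\ell(a_{20}B^2+a_{11}BB^T).
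\]
Both $|R|$ and $|B-\Pi B\Pi|$ are $O(N^{-1/2})$, and $X\mapsto\Pi X\Pi$ is an orthogonal projection. Therefore
\[
|\bC_\infty|^2=a_{10}^2\bar\ell^2|B|^2+2a_{10}\bar\ell\langle B,R\rangle+O(1/N).
\]
We have $\langle B,B^2\rangle=\langle B,BB^T\rangle=\tr(B^TB^2)$. Since $\Pi\ell\perp\un$, we also have
\[
\langle B,BD'\rangle=\sum_j(\Pi\ell)_j\Big(\sum_iB_{ij}^2-\frac{p(1-p)}N\Big).
\]
The definition of $\Xi$ and Lemma \ref{ell}(ii) conclude the proof.
\end{proof}

\subsection{Linear and quadratic functionals}
We see $Z$ and $U$ as measures on $\{1,\dots,N\}\times[0,\infty)$, and write $dx$ for the product of the counting and Lebesgue measures.

Given $\theta$, $Z$ is the superposition of a Poisson process of clusters \cite{ho}. The roots have intensity $\mu\,dx$, and a point $(j,u)$ has Poisson children with intensity $A_{ij}\varphi(s-u)$ at $(i,s)$. We call a cluster \emph{old} if its root appears before time $2t$, and \emph{new} otherwise. This splits $U=U^o+U^n$ into conditionally independent centered parts.

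\begin{lem}\label{var}
Let $f(x)$ and $k(x,y)$ be bounded, with bounded support and with values in a Euclidean space. Put $\|k\|_*^2=\int\sup_y|k(x,y)|^2dx$. For $V\in\{U,U^o,U^n\}$,
\[
\Et\Big|\int f\,dV\Big|^2\le C\e\|f\|_{L^2}^2,\qquad
\mathrm{Var}_\theta\iint k\,dV\,dV\le C\big(\e^2\|k\|_{L^2}^2+\e\|k\|_*^2\big)
\]
with $\e=1$, where $\mathrm{Var}_\theta X=\Et|X-\Et X|^2$. If $V=U^o$ and $f,k$ involve only times larger than $3t$, one may take $\e=1/t$. The constant does not depend on the dimension.
\end{lem}

\begin{proof}
Let $\nu$ be the intensity of the clusters $\gamma$ that make up $V$, and $\#\gamma$ their size. We claim that for $f\ge0$ and $j\le3$,
\begin{equation}\label{palm}
\int(\#\gamma)^j\sum_{x\in\gamma}f(x)\,\nu(d\gamma)\le C\e\int f\,dx .
\end{equation}
The points of generation $n$ have intensity at most $\mu a^n$. Those born more than $t$ after their root have intensity at most $Cna^n/t$. By the Mecke formula \cite{lp}, given the ancestral line of such a point, its cluster is the union of $n+1$ independent clusters rooted on this line. Each has a size dominated by the total progeny of a Poisson$(a)$ Galton--Watson tree, which has all its moments. Summing $(n+1)^{j+1}a^n$ over $n$ proves \eqref{palm}.

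Write $f(\gamma)=\sum_{x\in\gamma}f(x)$ and $k(\gamma,\gamma')=\sum_{x\in\gamma,y\in\gamma'}k(x,y)$. The Cauchy--Schwarz inequality and \eqref{palm} give $\int|f(\gamma)|^2d\nu\le C\e\|f\|_{L^2}^2$, which is the first bound.

The centered quadratic form is the sum of the double Wiener--It\^o integral of $k(\gamma,\gamma')$ and the simple one of $k(\gamma,\gamma)$. So its variance is at most
\[
2\iint|k(\gamma,\gamma')|^2\,d\nu\,d\nu+\int|k(\gamma,\gamma)|^2\,d\nu .
\]
For the first term, apply the previous bound in each variable. For the second, use \eqref{palm} and $|k(\gamma,\gamma)|^2\le(\#\gamma)^3\sum_{x\in\gamma}\sup_y|k(x,y)|^2$.
\end{proof}

\begin{lem}\label{cov}
Let $I\subset[l,\infty)$ be an interval of length $l\ge1$, and let $|\chi|\le1$. Then
\[
\frac1l\,\Et\iint_{I^2}\chi(s-u)\,dU_s\,dU_u^T=\sum_{n,n'\geq0}A^nD_{nn'}(A^T)^{n'},
\]
where the $D_{nn'}$ are diagonal, $D_{00}=\chi(0)\,l^{-1}\int_ID(u)du$, and
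\[
\|D_{nn'}-a_{nn'}(\chi)D\|_{\op}\le C(1+n+n')\Lambda^{n+n'}/l .
\]
\end{lem}

\begin{proof}
By \eqref{form} and orthogonality, the identity holds with
\[
D_{nn'}=\iint\chi(x-y)\Big(\frac1l\int_0^\infty\un_{\{u+x\in I,\,u+y\in I\}}D(u)\,du\Big)\varphi^{\star n}(dx)\varphi^{\star n'}(dy).
\]
If $x+y\le l/2$, the inner integral is over an interval of length $l-|x-y|$ contained in $[l/2,\infty)$. By Lemma \ref{ell}(i), the bracket is then $D+O((1+x+y)/l)$. This is trivially true if $x+y>l/2$. It remains to integrate in $x$ and $y$.
\end{proof}

\subsection{The statistics $\cE$ and $\cV$}

\begin{prop}\label{EV}
We have $\Et(\cE-\bar\ell)^2\le C(t^{-2}+(Nt)^{-1})$ and
\[
\cV-(g_\infty-\mu)^2(1-p)/p=O_1(N^{1/2}t^{-1}+N^{-1/2}).
\]
\end{prop}

\begin{proof}
The first bound follows from Lemmas \ref{ell}(i) and \ref{var}.

Write $\Pi(Z_{2t}-Z_t)/t=v+\Pi\Delta$, where $\Delta=(U_{2t}-U_t)/t$ and $v=\Pi\ell+O(1/t)$. By Lemmas \ref{xi} and \ref{ell}(ii),
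\[
|v|^2=\Lambda^2g_\infty^2p(1-p)+O_1(N^{-1/2}+t^{-1}),
\]
and $\Lambda pg_\infty=g_\infty-\mu$. By Lemma \ref{var}, the variances of $\langle v,\Delta\rangle$, $|\Pi\Delta|^2$ and $N\cE/t$ are $O(1/t)$, $O(N/t^2)$ and $O(N/t^3)$.

Now apply Lemma \ref{cov} with $\chi=1$. If $n+n'\ge1$, the entries of $A^nD_{nn'}(A^T)^{n'}$ are $O(a^{n+n'}/N)$. So its trace against $\Pi$ is $O(a^{n+n'})$. Hence $\Et|\Pi\Delta|^2=N\Et\cE/t+O(1/t)$. We conclude with $t^{-1/2}\le N^{1/2}t^{-1}+N^{-1/2}$.
\end{proof}

\subsection{The statistics $\cK$ and $\hat\mu$}

\begin{prop}\label{K}
We have
\[
\cK-\kappa=O_1(t^{-1/2}+N^{1/2}t^{-1}+N^{-1}),\qquad\hat\mu-\mu=O_1(N^{1/2}t^{-1}+N^{-1/2}).
\]
\end{prop}

\begin{proof}
\step1 Let $F(z)=1-\int_0^\infty e^{-zs}h(s)ds$ and $S(\omega)=|F(\ii\omega)|^{-2}\in[1/4,C]$. The function $\log|F|$ is bounded and harmonic in the right half-plane, and continuous up to the boundary. The Poisson formula at $z=1$ gives
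\begin{equation}\label{sz}
\log(1-\kappa)=-\frac12\int\log S\,d\varpi .
\end{equation}

\step2 Define $\cS^0$ as $\cS$, with $d\bar U_u$ in place of $d\bar Z_u-\cE du$. Lemma \ref{cov} with $l=L$ and $\chi(u)=e^{-\ii\omega u}$, together with Lemma \ref{ell}(iii), shows that $\Et\cS^0\le C$ and
\[
\sup_\omega|\Et\cS^0(\omega)-g_\infty S(\omega)|\le C(t^{-1/2}+\Xi/N).
\]

Both $\cS$ and $\cS^0$, integrated against $\varpi$, are squared norms in $L^2(\varpi\otimes ds/t)$. By Plancherel's formula and $\varpi\le d\omega$, the squared distance between the two underlying functions is at most $CN\sup_{u\ge t/2}(\bar\ell(u)-\cE)^2$. This has conditional mean $O(Nt^{-2}+t^{-1})$. So
\[
\Et\int|\cS-\cS^0|\,d\varpi\le C(N^{1/2}t^{-1}+t^{-1/2}).
\]

\step3 The variable $\cS^0(\omega)$ is a quadratic form in $U$. Its kernel at $((i,u),(j,u'))$ is $(Nt)^{-1}w(u,u')\cos(\omega(u-u'))$, where $0\le w\le\un_{\{|u-u'|\le L,\ u\vee u'\le2t\}}$. Lemma \ref{var} gives $\mathrm{Var}_\theta\,\cS^0(\omega)\le CL/t=Ct^{-1/2}$.

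For $\int(\cS^0/S)d\varpi$, the cosine is replaced by $\int\cos(\omega(u-u'))S(\omega)^{-1}\varpi(d\omega)$. This function of $u-u'$ is bounded and, by Plancherel's formula, square integrable. So the variance of $\int(\cS^0/S)d\varpi$ is $O(1/t)$.

\step4 The function $f(x)=\log(\frac18\vee x)$ is Lipschitz. For $x\ge0$ and $y\ge1/4$, it satisfies $|f(x)-f(y)-(x-y)/y|\le C(x-y)^2$. Steps 2 and 3 thus give
\[
\Et\Big|\int\big(f(\cS/g_\infty)-\log S\big)d\varpi\Big|\le C(t^{-1/2}+N^{1/2}t^{-1}+\Xi/N).
\]
Replacing $g_\infty$ by $\cE$ changes the integral by at most $|\log(\cE/g_\infty)|$. Proposition \ref{EV}, Lemma \ref{ell}(ii) and \eqref{sz} give the bound on $\cK$.

\step5 By \eqref{mean} and Lemma \ref{ell}(ii), $\int_0^te^{-s}d\bar Z_s$ has conditional mean
\[
\mu\sum_nc_n(\kappa/p)^n+O(e^{-t})=\frac\mu{1-\kappa}+O(\Xi/N+e^{-t}).
\]
Its conditional variance is $O(1/N)$ by Lemma \ref{var}. The bound on $\hat\mu$ follows.
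\end{proof}

\subsection{The statistic $\cG$}

\begin{prop}\label{G}
If $t\ge N$, then $\cG-g_\infty^2\kappa^2(1-p)/p=O_1(N/t+1/N)$.
\end{prop}

\begin{proof}
Let $k(s,u)$ be the scalar kernel defining $\bC_j$, including the factor $1/t$. Its integral is $O(1/t)$. Its $L^1$, $L^2$ and $L^\infty$ norms in one variable, the other being fixed, are $O(1/t)$. Put $Q(V,V')=\iint k\,\Pi dV_s(\Pi dV'_u)^T$, and identify $\ell$ with the measure $\ell(s)ds$. Then $\bC_j=Q(U+\ell,U+\ell)$.

\step1 Lemma \ref{ell}(i) gives $|Q(\ell,\ell)|\le C/t$. By Lemma \ref{cov}, $\Et Q(U,U)$ is within $C/t$ of $\bC_\infty$ in operator norm. So $|\Et\bC_j-\bC_\infty|\le C\sqrt N/t$.

\step2 Let $G=\Pi G\Pi$ be a $\theta$-measurable matrix. The quadratic part of $\langle G,\bC_j\rangle$ has kernel $G_{ii'}k(s,u)$, whose two norms in Lemma \ref{var} are $O(|G|t^{-1/2})$. The same holds for the $L^2$ norms of the kernels of the linear parts, because $|\Pi\ell(s)|\le C$. Hence
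\begin{equation}\label{vG}
\mathrm{Var}_\theta\langle G,\bC_j\rangle\le C|G|^2/t .
\end{equation}
Put $G_j=\bC_j-\Et\bC_j$. Summing \eqref{vG} over an orthonormal basis gives $\Et|G_1|^2\le CN^2/t$. Step 1 and \eqref{vG} also give
\[
\Et\big|\cG-|\bC_\infty|^2-\langle G_1,G_2\rangle\big|\le C(\sqrt N/t+t^{-1/2}).
\]
By Lemma \ref{cinf} and $t^{-1/2}\le N/t+1/N$, it remains to show that $\Et|\langle G_1,G_2\rangle|\le CN/t$.

\step3 The matrix $G_1$ depends only on the old clusters. Write $G_2=E_1+E_2+E_3$, where
\begin{align*}
E_1&=Q(U^n,U^n)-\Et Q(U^n,U^n),\\
E_2&=Q(U^n,U^o+\ell)+Q(U^o+\ell,U^n),\\
E_3&=Q(U^o,U^o)-\Et Q(U^o,U^o)+Q(U^o,\ell)+Q(\ell,U^o).
\end{align*}
Given $\theta$ and the old clusters, $\langle G_1,E_1\rangle$ is centered with variance at most $C|G_1|^2/t$, as in Step 2.

Under the same conditioning, the first term of $\langle G_1,E_2\rangle$ is centered with variance at most $C|G_1|^2\int_{I_2}|V_s|^2ds$, where $V_s=\Pi\int k(s,u)(dU^o_u+\ell(u)du)$. Lemma \ref{var} with $\e=1/t$ gives
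\[
\Et\int_{I_2}|V_s|^2ds\le C(Nt^{-2}+t^{-1})\le C/t .
\]
The second term is treated in the same way.

Finally, Lemma \ref{var} with $\e=1/t$ and matrix-valued kernels gives $\Et|E_3|^2\le C(N^2t^{-3}+Nt^{-2})\le C/t$.

In all three cases, the Cauchy--Schwarz inequality yields
\[
\Et|\langle G_1,E_j\rangle|\le C(\Et|G_1|^2)^{1/2}t^{-1/2}\le CN/t.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{sub}]
The map $(x,v)\mapsto x^2/(x^2+v_+)$ takes values in $[0,1]$. It is Lipschitz near each point with $x>0$, and it equals $p$ at $(x,x^2(1-p)/p)$.

If $t\le N^{3/2}$, apply this at $x=g_\infty-\mu$ with Propositions \ref{EV} and \ref{K}. We get $\E|\hat p-p|\le C(N^{1/2}t^{-1}+N^{-1/2})$. If $t>N^{3/2}$, apply it at $x=g_\infty\kappa$ with Propositions \ref{EV}, \ref{K} and \ref{G}. We get $\E|\hat p-p|\le C(N/t+1/N)$. In each case the bound is of order $r(N,t)$, and $\Pr(\Omega_N^c)$ is negligible.
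\end{proof}

\section{The supercritical case}

We assume $(A)$. We write $\|X\|=(\Et|X|^2)^{1/2}$ and $Y=\varphi\star Z$.

\subsection{An expansion}

\begin{lem}\label{exp}
On $\Omega_N$, for $s\le t_N$, the following holds.

(i) Uniformly in $i$ and $s$, $\Et Z^i_s=(1+o(1))m_s$. Moreover $\|Z^i_s\|\le Ce^{\alpha s}$ and $\|\bar U_s\|\le CN^{-1/2}e^{\alpha s}$.

(ii) We have $\Pi Z=\Pi M+\bar Yb+R$ and $R=(\varphi\star\bar Y)\Pi Bb+R'$, where
\[
\|R_s\|\le C(N^{-1/2}e^{\alpha s}+e^{\alpha s/2}),\qquad\|R'_s\|\le C(N^{-1}e^{\alpha s}+e^{\alpha s/2}).
\]

(iii) The norms $\|\bar Z_s-\frac{\bar d}N\bar Y_s\|$ and $\|\bar Y_s-\frac{\bar d}N(\varphi\star\bar Y)_s\|$ are both at most $C(N^{-1}e^{\alpha s}+N^{-1/2}e^{\alpha s/2}+s)$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{mean} and Lemma \ref{ren}(ii). It implies $\|M^i_s\|\le Ce^{\alpha s/2}$. By orthogonality, $\|\bar M_s\|\le CN^{-1/2}e^{\alpha s/2}$ and $\|(A^nM_s)_i\|\le C\rho^nN^{-1/2}e^{\alpha s/2}$ for $n\ge1$. Then \eqref{form} and Lemma \ref{ren} give $\|U^i_s-M^i_s\|\le CN^{-1/2}e^{\alpha s}$. This proves (i).

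By \eqref{form}, $\Pi Z=\Pi M+\Pi BY$. So $\|\Pi Z_s\|$, and hence $\|\Pi Y_s\|$, is at most $C(e^{\alpha s}+N^{1/2}e^{\alpha s/2})$. Thus (ii) holds with $R=\Pi B\Pi Y$ and $R'=\Pi B\,\varphi\star(\Pi M+R)$.

Averaging \eqref{form} gives $\bar Z_s=\bar M_s+\mu s+\frac{\bar d}N\bar Y_s+N^{-1}\un^TB\Pi Y_s$. This proves the first bound in (iii), and convolution with $\varphi$ gives the second.
\end{proof}

By (i), for $1\le s\le t_N$, we have $\bar Z_s\in[m_s/2,2m_s]$ with probability at least $1-C/N$. Apply this at the last integer with $m_n<N^2/2$ and at the first one with $m_n\ge2N^2$. These two integers differ by $O(1)$. Hence, with probability at least $1-C/N$, $T$ belongs to a deterministic set of $O(1)$ times $s\le t_N$ such that $m_s\ge m_t\wedge(N^2/2)$.

It therefore suffices to prove Theorem \ref{sup} with $T$ and $m_t$ replaced by a deterministic $s\in[1,t_N]$ and by $m=m_s$. We drop the index $s$.

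\subsection{The first estimator}

\begin{proof}[Proof of Theorem \ref{sup}(i)]
We may assume $m\ge\sqrt N$. Put $\e=N^{1/2}m^{-1}+N^{-1/2}$, so that $m^{-1/2}\le\e$. We work on $\Omega_N$.

We have $|M|^2-N\bar Z=2\sum_i\int M^i_-dM^i$. By orthogonality and the Burkholder inequality, as in \cite{df}, its second moment is at most
\[
4\sum_i\Et\big[Z^i\sup_{u\le s}(M^i_u)^2\big]\le C\sum_i\|Z^i\|^2\le CNm^2 .
\]
Also $\Et[N\bar M^2]\le Cm$ and $\|\langle b,M\rangle\|\le C\sqrt m$. Expanding the square in Lemma \ref{exp}(ii), we obtain
\begin{align*}
\Et\big||\Pi Z|^2-N\bar Z-\bar Y^2|b|^2\big|&\le C\Big(\sqrt Nm+m^{3/2}+\|R\|\big(m+\sqrt{Nm}\big)\Big)\\
&\le Cm^2\e .
\end{align*}
Outside an event of probability $C/N$, we have $\bar Z\ge m/2$. By Lemmas \ref{exp}(iii) and \ref{xi}, $\bar Y/\bar Z=1/p+O_1(\e)$ and $|b|^2=p(1-p)+O_1(\e)$, with the notation of Section 4. Thus $\cU=(1-p)/p+O_1(\e)$, and the result follows.
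\end{proof}

\subsection{The second estimator}

\begin{proof}[Proof of Theorem \ref{sup}(ii)]
Put $\Theta=1+N^2/m$. We write $O_P$ for bounds in probability, uniform in $N$ and $s$. We write $O^*(\e)$ for $O_P(e^{C\Theta}\e)$, with some constant $C$. For vectors, these refer to the Euclidean norm. The statement is trivial if $\Theta\ge c\log N$, for any fixed $c>0$, provided its constant $C$ is large. So we may assume that all the factors $e^{C\Theta}$ below are at most $N^{1/10}$.

\step1 Put $v=\Et\bar Z$, $\beta=Np/v$, $z=\Pi d/\sqrt N$ and $\xi_j=p^{-1}\sum_l\theta_{jl}b_l$. Thus $\xi=(N/p)Bb$, and $|\xi|\le C\sqrt N$ on $\Omega_N$. Since $\bar d=Np+O_P(1)$, Lemma \ref{exp} gives
\[
\frac{\bar d\,\bar Y}{\bar Z}=N+O_P(1),\qquad\frac{\bar d\,\varphi\star\bar Y}{\bar Z}=\frac Np+O_P(1),\qquad\frac{\bar d}{\bar Z}=\beta\big(1+O_P(N^{-1/2})\big).
\]
It also gives $\beta M=O^*(\sqrt N)$ and $\beta R'=O^*(1)$. Consequently
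\[
\bar d\,y=\Pi(d+\xi+\beta M)+O^*(1),\qquad p\sqrt N\,y=z+O^*(1).
\]
Define $\zeta$ by $N\cP=\bar d(1+\zeta/\sqrt N)$. By part (i), $\zeta=O_P(1)$. So
\[
N\cP y=d+\zeta z+\xi+\beta M+\vartheta\un+O^*(1)
\]
for some real random variable $\vartheta$. The $d_j$ are integers. By the Cauchy--Schwarz inequality, for $l\in\{0,1\}$,
\begin{align*}
F_l&:=\frac1N\sum_j(p\sqrt Ny_j)^le^{2\pi\ii N\cP y_j}\\
&\phantom:=\frac{e^{2\pi\ii\vartheta}}N\sum_jz_j^le^{2\pi\ii\zeta z_j}\,e^{2\pi\ii\xi_j}\,e^{2\pi\ii\beta M^j}+O^*(N^{-1/2}).
\end{align*}

We now replace the last two factors by averages. Since $\zeta$ is random, we need errors that are uniform over $|\zeta|\le K$, for each fixed $K$. For any smooth $G$, $\sup_{[-K,K]}|G|\le|G(0)|+\int_{-K}^K|G'|$. So it suffices to bound conditional first moments for deterministic $\zeta$ and $l\le2$. Note that $\E|z_j|^k\le C_k$ for every $k$.

\step2 Put $u=2\pi\beta$ and $\gamma_1=\exp((e^{\ii u}-1-\ii u)v)$. On $\Omega_N$, $u^2v\le C\Theta$, so $e^{-C\Theta}\le|\gamma_1|\le1$. Let $V=Z-M$ be the compensator. Then $V-v\un=\Pi BY+(\bar U-\bar M)\un$, whence $\|V-v\un\|\le Cm$.

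Stop $\exp(\ii uZ^j-(e^{\ii u}-1)V^j)$ when $V^j$ reaches $2v$. We obtain orthogonal martingales $H^j$ of mean $1$, bounded by $e^{C\Theta}$. Considering separately $V^j\le2v$ and $V^j>2v$, we see that at time $s$,
\[
|e^{\ii uM^j}-\gamma_1H^j|\le e^{C\Theta}|V^j-v|/v .
\]
Hence, for every $\theta$-measurable $w\in\mathbb C^N$,
\[
\Et\Big|\frac1N\sum_jw_j(e^{\ii uM^j}-\gamma_1)\Big|\le e^{C\Theta}\frac{|w|}N .
\]
So we may replace $e^{2\pi\ii\beta M^j}$ by $\gamma_1$, with an error $O^*(N^{-1/2})$.

\step3 We now condition on $d$ only. With probability tending to $1$, we have $|b|\le C$ and $\max_j|d_j/N-p|\le N^{-1/3}$. The rows of $\theta$ are then independent uniform subsets of sizes $d_j$. So the $e^{2\pi\ii\xi_j}$ are independent with means $\phi(d_j)$. Here $\phi(k)=\E\,e^{2\pi\ii\Sigma_k/p}$, and $\Sigma_k$ is the sum of $k$ coordinates of $b$ drawn without replacement.

Since $\sum_lb_l=0$, the next coordinate drawn has conditional mean $-\Sigma_k/(N-k)$. Its conditional second moment is at most $|b|^2/(N-k)$, and $\E|\Sigma_k|\le|b|$. So $|\phi(k+1)-\phi(k)|\le C/(N-k)$.

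The mean of $\phi$ under the Binomial$(N,p)$ law is
\[
\gamma_2=\prod_l\big(1-p+pe^{2\pi\ii b_l/p}\big),
\]
and $|\gamma_2|\ge c$ because $|b|\le C$ and $\max_l|b_l|\to0$. Since $p<1$, the bound on the increments of $\phi$ gives $|\phi(d_j)-\gamma_2|\le C(|d_j-Np|+\sqrt N)/N$. So we may replace $e^{2\pi\ii\xi_j}$ by $\gamma_2$, with an error $O_P(N^{-1/2})$.

\step4 Up to a common shift $O_P(N^{-1/2})$, the $z_j$ are the i.i.d.\ variables $(d_j-Np)/\sqrt N$. By Lindeberg's method, the expectation of $x^le^{2\pi\ii\zeta x}$ under their law is within $C_KN^{-1/2}$ of its expectation for $G\sim\mathcal N(0,p(1-p))$. Gathering Steps 1 to 3, we find
\[
F_l=e^{2\pi\ii\vartheta}\gamma_1\gamma_2\int x^le^{2\pi\ii\zeta x}\Pr(G\in dx)+O^*(N^{-1/2}).
\]
Since $\zeta=O_P(1)$, this yields $F_1/F_0=2\pi\ii\zeta p(1-p)+O^*(N^{-1/2})$. The bracket in the definition of $\tilde p$ is therefore
\[
1+\frac{\mathrm{Im}(F_1/F_0)}{2\pi(1-\cP)p\sqrt N}=1+\frac\zeta{\sqrt N}+O^*(1/N).
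\]
We conclude that $\tilde p=\bar d/N+O^*(1/N)=p+O^*(1/N)$.
\end{proof}

\section{Lower bounds}

We assume the hypotheses of Theorem \ref{low}, and we keep $\mu$ and $h=p\varphi$ fixed. For $q\in[p/2,p]$, let $\Q_q$ be the law of $(Z_s)_{s\le t}$ with parameters $(\mu,q,h/q)$. We put $m=m_t$ and $X^j_s=\int_0^{s-}h(s-u)dZ^j_u$.

We use an integer $n$, equal either to $2$ or, under $(A)$, to $\lceil c_0\log N\rceil$. We assume that
\begin{equation}\label{range}
\sqrt N\le m\le c_1N^2/n .
\end{equation}
The constants $C$ may depend on the exponent $r$ of the norms, but not on $n$, $c_0$ or $c_1$. We first choose $c_0$ so small that the finitely many quantities $C^n$ below are at most $N^{1/3}$. We then choose $c_1$ small.

\subsection{Weighted systems}
For a nonnegative matrix $w$, put $W=w/N$. Let $P_w$ be the law of the process with intensity vector $\lambda=\mu\un+WX$. Thus $\Q_q$ is the mixture of the $P_{\theta/q}$. We set
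\[
x=W\un-\un,\qquad\xi=N^{-1/2}+\|Wx\|_\infty\log N+N^{-1/2}|x| .
\]
We call $w$ \emph{admissible} if its entries are at most $2/p$ and $\|x\|_\infty\le N^{-1/3}$.

We write $\|\cdot\|_r$ for the norm of $L^r(P_w)$, and $M$ for the compensated process under $P_w$. We use two standard facts. First, for $r\ge2$ and predictable $H^l$, Kunita's inequality \cite[Theorem 4.4.23]{app} and $\lambda^l\ge\mu$ give
\begin{equation}\label{kun}
\Big\|\sum_l\int_0^tH^l_sdM^l_s\Big\|_r\le C(\|\phi\|_{L^2}+\|\phi\|_{L^r}),\qquad\phi(l,s)=\big\|H^l_s\sqrt{\lambda^l_s}\big\|_r .
\end{equation}
Second, let $E=1+\int E_-\gamma\,dM^i$, with $|\gamma|\le1$ and $\int\gamma^2\lambda^ids\le v$ for a constant $v$. Then
\begin{equation}\label{dol}
\|E_s\|_r\le e^{Cv}.
\end{equation}
Indeed $(1+\gamma)^r-1-r\gamma\le C\gamma^2$, so $E^r\exp(-C\int\gamma^2\lambda^ids)$ is a supermartingale.

\begin{lem}\label{mom}
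Let $w$ be admissible, $r\ge2$ and $s\le t$. Put $\eta^j_s=\int_0^{s-}h(s-u)dM^j_u$ and $\underline\lambda=\mu+\min_jX^j$. Then
\begin{gather*}
\|\lambda^j_s\|_r\le Cg_s,\qquad\|\lambda^j_s-E_w\lambda^j_s\|_r\le CN^{-1/2}g_s,\qquad\|1/\lambda^j_s\|_r\le C/g_s,\\
\|\eta^j_s\|_r\le Cg_s^{1/2},\qquad\|X^j_s-\eta^j_s-(g_s-\mu)\|_r\le Cg_s(|x_j|+\xi).
\end{gather*}
If $g_s\ge N^{1/10}$, then also $\|1/\underline\lambda_s\|_r\le C/g_s$.
\end{lem}

\begin{proof}
Under $(H)$, $\Gamma^+$ has bounded mass. Under $(A)$, we have $t\le t_N$ and Lemma \ref{ren} applies. In both cases $\Gamma^+([0,s])\le Cg_s$ and $\Gamma^+\star g\le Cg\log N$. The identity
\[
E_w\lambda-g\un=\sum_{k\ge0}W^kx\;h^{\star k}\star(g-\mu)
\]
thus gives $|E_w\lambda^j_s-g_s|\le Cg_s(|x_j|+\xi)$, which is $O(g_sN^{-1/4})$.

Next, $\lambda_s-E_w\lambda_s=\int_0^{s-}K(s-u)dM_u$ with $K=\sum_{k\ge1}W^kh^{\star k}$. The entries of $K$ are at most $C\psi/N$, where $\psi=h\star\Gamma^+$. Since $h$ is bounded, $\psi\le Cg$, and under $(H)$ the function $\psi$ has a bounded integral. In both cases, $\int_0^s\psi(s-u)^rg_u^{r/2}du\le Cg_s^r$ for all $r\ge2$. So \eqref{kun} gives the first two bounds, by induction on $r=2,4,8,\dots$

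The bound on $\eta^j$ follows from \eqref{kun}. The next one follows from $X^j-\eta^j=h\star\lambda^j$ and $h\star g=g-\mu$.

By Markov's inequality with large exponents, the event $\{\lambda^j_s<g_s/2\}$ has a probability smaller than any power of $N$. So has $\{\underline\lambda_s<g_s/2\}$ when $g_s\ge N^{1/10}$. Since $\lambda^j,\underline\lambda\ge\mu$ and $g_s\le CN^2$, the negative moments follow.
\end{proof}

\subsection{Localization}
Put $J^j_s=\int_0^s(X^j_u)^2\underline\lambda_u^{-1}du$ and
\[
\tau=t\wedge\inf\{s:\bar J_s\ge C_1m\ \hbox{ or }\ \max_jJ^j_s\ge N^2/n\}.
\]
This is a stopping time of the filtration $(\cF_s)$ of the observations, and it does not depend on $q$. Note that $\lambda^i\ge\underline\lambda/2$ when $w$ is admissible.

\begin{lem}\label{tau}
If $C_1$ is large and $c_1$ is small, then $\Q_p(\tau<t)\le1/4$ for large $N$.
\end{lem}

\begin{proof}
We work on $\Omega_N$, where $w=\theta/p$ is admissible. We have $J^j_t\le CJ^0+2\tilde J^j$, where
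\[
J^0=\int_0^tg_s^2\underline\lambda_s^{-1}ds,\qquad\tilde J^j=\int_0^t(X^j_s-E_wX^j_s)^2\underline\lambda_s^{-1}ds .
\]
Lemma \ref{mom} gives $E_wJ^0+E_w\tilde J^j\le C(m+N^{1/5})\le Cm$. By Markov's inequality, it only remains to show that $\max_j\tilde J^j\le N^2/(4n)$ with probability tending to $1$.

Under $(A)$, Lemma \ref{mom} gives $\|\tilde J^j\|_2\le C(N^{1/5}+m/N)\le CN$. A union bound suffices.

Under $(H)$, $\mu\tilde J^j$ is at most the quadratic form in $U^j$ with kernel $k(u,u')=\int_0^th(s-u)h(s-u')ds$, where $h=0$ on the negative axis. This kernel is bounded, is supported in $[0,t]^2$ and has integral $O(t)$. So the form has mean $O(t)$ and, by Lemma \ref{var}, variance $O(t)$. For $c_1$ small, Chebyshev's inequality and a union bound give a probability $O(t/N^3)$.
\end{proof}

\subsection{Deleting edges}

\begin{prop}\label{one}
Assume \eqref{range}. Let $q$ and $q'=q-\delta$ lie in $[p/2,p]$. The total variation distance between $\Q_q$ and $\Q_{q'}$ on $\cF_\tau$ is at most

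(a) $C\delta m/\sqrt N$, if $\delta=N^{-3}$, $n=2$ and $m\le N$;

(b) $Ct/N^2$, if $\delta=1/N$, $n=2$, $(H)$ holds and $t\ge N^{3/2}$;

(c) $C/\sqrt N$, if $\delta=1/N$, $n=\lceil c_0\log N\rceil$ and $(A)$ holds.
\end{prop}

\begin{proof}
Let $k_0=0$ in case (a) and $k_0=1$ otherwise. Let $L_k$ be the Lagrange basis polynomials for the nodes $k\in\{k_0,\dots,k_0+n-1\}$. Let $I$ be the set of integers $d$ with $|d-Nq|\le N^{3/5}$. For $d\in I$, put
\[
z=d\delta/q,\qquad\chi=z-k_0 .
\]
Then $|\chi|\le N^{-1/3}$. The product formula for $L_k$ shows that $|L_{k_0}(z)|\le C$ and that $|L_k(z)|\le C^n|\chi|$ for $k\ne k_0$. It also shows that $|L_k'|+|L_k''|\le C^n$ on $[k_0-1,k_0+1]$.

Let $\nu$ be the law of a row $\theta_i/q$, with Bernoulli$(q)$ entries $\theta_{ij}$, conditioned on its degree being in $I$. Define $\nu'$ in the same way with $q'$ and $I-k_0$. Let $b$ and $b'$ be the corresponding laws of the degree. The conditioning costs $O(e^{-cN^{1/5}})$ in total variation, which is negligible. All the matrices $w$ used below are admissible.

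\step1 \emph{The weights.} For $d\in I$ and $k\ne k_0$, put $\omega_k(d)=L_k(z)\un_{\{d-k\in I-k_0\}}$. Define $\omega_{k_0}$ on $I$ by
\begin{equation}\label{match}
\sum_kb(l+k)\,\omega_k(l+k)=b'(l),\qquad l\in I-k_0 .
\end{equation}
Suppose that $d$ is at distance more than $n$ from the ends of $I$. We claim that
\begin{equation}\label{om}
|\omega_{k_0}(d)-L_{k_0}(z)|\le\begin{cases}CN^2\delta^2&\hbox{in case (a),}\\ C(\chi^2+1/N)&\hbox{in cases (b), (c).}\end{cases}
\end{equation}

In case (a), the left side is $|b'(d)/b(d)-(N-d)\delta/(1-q)-1+d\delta/q|$. Up to normalization, $b'(d)/b(d)=(1-\delta/q)^d(1+\delta/(1-q))^{N-d}$, and the claim follows.

In cases (b) and (c), we have $d=Nq(1+\chi)$ and
\[
\omega_1(d)-L_1(z)=\frac{b'(d-1)}{b(d)}-\sum_kL_k\Big(z+\frac{k-1}{Nq}\Big)\frac{b(d+k-1)}{b(d)} .
\]
Up to normalization, the first ratio equals
\[
\frac{d(1-q')}{(N-d+1)q'}\Big(1-\frac1{Nq}\Big)^d\Big(1+\frac1{N(1-q)}\Big)^{N-d}=1+O(\chi^2+1/N),
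\]
because the terms linear in $\chi$ cancel. In the sum, we insert
\begin{gather*}
\frac{b(d+k-1)}{b(d)}=1-\frac{(k-1)\chi}{1-q}+O\big((k-1)^2(\chi^2+1/N)\big),\\
L_k\Big(z+\frac{k-1}{Nq}\Big)=L_k(z)+\frac{k-1}{Nq}L_k'(z)+O(C^n/N^2).
\end{gather*}
We use $\sum_kL_k(z)=1$, $\sum_k(k-1)L_k(z)=\chi$ and $\sum_k(k-1)L_k'(z)=1$. The remaining terms are at most $C^n(|\chi|+1/N)(\chi^2+1/N)$. So the sum is $1+O(\chi^2+1/N)$, which proves \eqref{om}.

For the other $d\in I$, the same ratios give $|\omega_k(d)|\le C^n$. These $d$ have total probability $O(e^{-cN^{1/5}})$, so they contribute negligibly to all the second moments below.

\step2 \emph{Reduction to one row.} For a row $v$, put $\lambda^v=\mu+\langle v,X\rangle/N$ and
\[
\cL_i(v)=\exp\Big(\int_0^\tau\log\lambda^v_s\,dZ^i_s-\int_0^\tau(\lambda^v_s-1)ds\Big).
\]
On $\cF_\tau$, $P_w$ has density $\prod_i\cL_i(w_i)$ with respect to independent unit Poisson processes. Let $P$ and $P'$ be the mixtures with independent rows of laws $\nu$ and $\nu'$. Then
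\[
\frac{dP'}{dP}=\prod_iR_i,\qquad R_i=\frac{\int\cL_i\,d\nu'}{\int\cL_i\,d\nu}.
\]
Let $P^{(i)}$ be the joint law of $(w,Z)$ when row $i$ has law $\nu$ and the others have law $\nu'$. On $\cF_\tau$ we have $P'=R_iP^{(i)}$. So the relative entropy satisfies
\[
\mathrm{KL}(P'|P)\le\sum_iE'[R_i-1]=\sum_iE^{(i)}[(R_i-1)^2].
\]

Fix $i$, and let $d$ be the degree of $\theta_i=qw_i$. Below, $\avg_S$ is the average over the $k$-subsets $S$ of the support of $\theta_i$. Deleting a uniform $k$-subset from a uniform $d$-set leaves a uniform $(d-k)$-set. So \eqref{match} and the Bayes formula give $R_i=E^{(i)}[\cR\,|\,\cF_\tau]$, where
\[
\cR=\sum_k\omega_k(d)\avg_S\frac{\cL_i((\theta_i-\un_S)/q')}{\cL_i(\theta_i/q)} .
\]
By the Jensen and Pinsker inequalities, the distance we want is at most $(\sum_iE^{(i)}(\cR-1)^2)^{1/2}$, up to a negligible term.

We now fix $w$. Put $v(y)=(1-y/d)\theta_i/q'$. Then $v(z)=\theta_i/q$, and $v(k)$ is the average of the rows $(\theta_i-\un_S)/q'$. We write $\cR=\sum_k\omega_k(d)f(k)\cT_k$, where
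\[
f(y)=\frac{\cL_i(v(y))}{\cL_i(v(z))},\qquad\cT_k=\avg_S\cT^S,\qquad\cT^S=\frac{\cL_i((\theta_i-\un_S)/q')}{\cL_i(v(k))}.
\]

\step3 \emph{The factor $f$.} Let $\tilde X=d^{-1}\sum_j\theta_{ij}X^j$ and $\gamma=\tilde X/(Nq'\lambda^i)\le C/N$. Then $f(y)$ is the stochastic exponential at time $\tau$ of $(z-y)\int\gamma\,dM^i$, an entire function of $y$. By the definition of $\tau$,
\[
\int_0^\tau\gamma^2\lambda^ids\le\sigma^2:=Cm/N^2,
\]
and $n\sigma^2\le1$ if $c_1$ is small. By \eqref{dol}, $\|f(k_0)\|_r\le C$ and $\|f(k)\|_r\le C^n$.

For complex $u$, we have $|1+u|^2-1-2\,\mathrm{Re}\,u=|u|^2$. As for \eqref{dol}, this gives $\|f(y)\|_2\le\exp(|y-z|^2\sigma^2/2)$ for all complex $y$. Recall that $f(z)=1$. The Lagrange remainder formula, tested against unit vectors of $L^2$, and Cauchy's estimate give, for any $R>0$,
\[
\Big\|\sum_kL_k(z)f(k)-1\Big\|_2\le|\chi|\sup_{y\in[z-n,z+n]}\|f^{(n)}(y)\|_2\le|\chi|\,n!\,R^{-n}e^{(R+n)^2\sigma^2/2}.
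\]
In cases (a) and (b), we take $R=1/\sigma$ and get $C|\chi|m/N^2$. In case (c), we take $R=Kn$ with $K=e^{1+1/c_0}$. We choose $c_1$ so small that $(K+1)^2n\sigma^2\le2$. The bound is then at most $(e/K)^n\le1/N$.

\step4 \emph{The factor $\cT_k$.} We have $\cT_0=1$, so let $k\ge1$. Let $w'$ be $w$ with row $i$ replaced by $v(k)$. This changes $x_i$ and $\|Wx\|_\infty$ by $O(n/N)$, hence $\xi$ by a bounded factor. On $\cF_\tau$ we have $P_{w'}=f(k)P_w$. By H\"older's inequality,
\begin{equation}\label{hol}
\|f(k)(\cT_k-1)\|_{L^2(P_w)}\le\|f(k)\|_{L^6(P_w)}^{3/5}\,\|\cT_k-1\|_{L^{5/2}(P_{w'})}.
\end{equation}
In this step and the next, the norms, $\lambda$ and $M$ refer to $P_{w'}$. We write $C_k$ for $C$ if $k=1$ and for $C^n$ otherwise.

The variable $\cT^S$ is the terminal value of
\[
\cT^S_s=1+\int_0^{s\wedge\tau}\cT^S_{u-}\frac{D^S_u}{\lambda^i_u}dM^i_u,\qquad D^S=\frac1{Nq'}\sum_{j\in S}(\tilde X-X^j).
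\]
We have $-1<D^S/\lambda^i\le k/(d-k)\le1$ and $\int_0^\tau(D^S)^2/\lambda^i\,ds\le Ck^2/n$. So \eqref{dol} gives $\|\cT^S_s\|_r\le C_k$.

Put $\beta_j(s)=1+g_s^{1/2}(|x_j|+\xi)$ and $\varsigma_j=(t+m(|x_j|+\xi)^2)/N^2$. Lemma \ref{mom} gives
\[
\big\|D^S_s/\sqrt{\lambda^i_s}\big\|_r\le\frac CN\sum_{j\in S}\beta_j(s).
\]
Since $g_t\le Cm$, the $L^r([0,t])$ norms of $\beta_j/N$, for $r\ge2$, are at most $C\varsigma_j^{1/2}$. Hence \eqref{kun} yields $\|\cT^S_s-1\|_r\le C_k\sum_{j\in S}\varsigma_j^{1/2}$.

Since $\avg_SD^S=0$, we have
\begin{equation}\label{H}
\cT_k-1=\int_0^\tau\frac{H_s}{\lambda^i_s}dM^i_s,\qquad H_s=\avg_S\big[(\cT^S_{s-}-1)D^S_s\big].
\end{equation}
A second use of \eqref{kun} gives
\begin{equation}\label{crude}
\|\cT_k-1\|_r\le C_k\avg_S\Big(\sum_{j\in S}\varsigma_j^{1/2}\Big)^2\le C_k\frac{t+m\xi^2}{N^2}.
\end{equation}

\step5 \emph{A finer bound in case (b).} We show that $\|\cT_1-1\|_{5/2}\le C\xi t/N^2$. Write $\cT^j=\cT^{\{j\}}$, and let $\avg_j$ be the average over the support of $\theta_i$. Here $g$ is bounded and $\|\cT^j_s-1\|_r\le C\sqrt t/N$. By \eqref{H} and \eqref{kun}, it suffices to prove that $\|H_s\|_{5/2}\le C\xi\sqrt t/N^2$ for each $s\le t$.

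By \eqref{kun}, $\|\avg_j\eta^j_s\|_r\le CN^{-1/2}$. Lemma \ref{mom} then gives $\|\tilde X_s-X^j_s+\eta^j_s\|_r\le C(|x_j|+\xi)$. So it is enough to check that
\begin{equation}\label{fine}
\big\|\avg_j[(\cT^j_s-1)\eta^j_s]\big\|_{5/2}\le C\sqrt t\,N^{-3/2}.
\end{equation}
The term $j=i$, if present, contributes $O(\sqrt t/N^2)$. For $j\ne i$, put $\eta^j_{u,s}=\int_0^uh(s-u')dM^j_{u'}$. This martingale in $u$ has no common jump with $\cT^j$. Hence, almost surely,
\[
(\cT^j_s-1)\eta^j_s=\int_0^s(\cT^j_{u-}-1)h(s-u)dM^j_u+\int_0^s\eta^j_{u-,s}\,d\cT^j_u .
\]
By \eqref{kun}, the average over $j$ of the first integrals has norm $O(N^{-1/2}\sqrt t/N)$.

For the second ones, recall that $h$ is bounded and has a first moment. So $\int_u^\infty(h^2+h^3)\le C/(1+u)$, and \eqref{kun} gives $\|\eta^j_{u,s}\|_3\le C(1+s-u)^{-1/3}$. By H\"older's inequality and \eqref{kun}, each second integral has $L^{5/2}$ norm at most $Ct^{1/6}/N$. Since $t\ge N^{3/2}$, this proves \eqref{fine}.

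\step6 \emph{Conclusion.} We use the decomposition
\[
\cR-1=\sum_k(\omega_k-L_k)f(k)\cT_k+\Big(\sum_kL_kf(k)-1\Big)+\sum_kL_kf(k)(\cT_k-1).
\]
We apply \eqref{om}, Step 3, \eqref{hol}, \eqref{crude} and Step 5, and we recall that $C^n|\chi|\le1$. For $d$ away from the ends of $I$, we obtain
\[
\|\cR-1\|_{L^2(P_w)}\le C\begin{cases}N^2\delta^2+N\delta\,m/N^2&\hbox{in case (a),}\\ \chi^2+1/N+(|\chi|+\xi)\,t/N^2&\hbox{in case (b),}\\ \chi^2+1/N+\xi^2&\hbox{in case (c).}\end{cases}
\]

It remains to average over $w$. The rows are independent. Each $x_j$ has a negligible mean and has $L^4$ norm $O(N^{-1/2})$. Conditioning on row $j$, we see that $(Wx)_j$ has $L^4$ norm $O(1/N)$. So $\|Wx\|_\infty$ has $L^4$ norm $O(N^{-3/4})$, and $\E\xi^4\le CN^{-2}$. In cases (b) and (c), $\chi=x_i$, so $\E\chi^4\le CN^{-2}$.

Therefore $E^{(i)}(\cR-1)^2$ is at most $C\delta^2m^2/N^2$, $Ct^2/N^5$ and $C/N^2$ in the three respective cases. Step 2 completes the proof.
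\end{proof}

\subsection{Conclusion}\label{lowconc}

\begin{proof}[Proof of Theorem \ref{low}]
First take $\varphi'=\varphi$ and $p'=p-c/N$. The laws of $\theta$, and hence those of $Z$, are at total variation distance at most $Cc$. This gives the bound $c/N$ for all $N$ and $t$. In particular, it settles the case of bounded $N$.

Now take $\varphi'=p\varphi/p'$. Every event $E\in\cF_t$ satisfies $E\cap\{\tau=t\}\in\cF_\tau$. By Lemma \ref{tau}, it is therefore enough that $\Q_p$ and $\Q_{p'}$ be at distance at most $1/4$ on $\cF_\tau$. We apply Proposition \ref{one} repeatedly, with the triangle inequality. Let $c_2$ be a small constant.

If $\sqrt N\le m_t\le N$, we make $\lfloor c_2N^{7/2}/m_t\rfloor$ steps of type (a). This gives $p-p'\ge c\sqrt N/m_t$. The distance is nondecreasing in $t$, so this also covers $m_t<\sqrt N$.

Under $(H)$, if $N^{3/2}\le t\le c_2N^2$, we make $\lfloor c_2N^2/t\rfloor$ steps of type (b). This gives $p-p'\ge cN/t$. By monotonicity, we also get $cN^{-1/2}$ for all $t\le N^{3/2}$. For $t>c_2N^2$, we have $r(N,t)\le C/N$, and the first bound applies.

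Under $(A)$, if $N\le m_t\le cN^2/\log N$, we make $\lfloor c_2\sqrt N\rfloor$ steps of type (c). This gives $p-p'\ge cN^{-1/2}$.

All cases are covered. The statement on estimators is Le Cam's two-point argument.
\end{proof}

\end{document}
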